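\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
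\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Transcendental traces and invariable generation]{Linear groups with a transcendental trace are almost never invariably generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kantor, Lubotzky and Shalev asked which linear groups are invariably generated. We show that in characteristic zero an invariably generated Zariski dense subgroup of a simple algebraic group has only algebraic traces, with one explicit exception in types $B,C,F,G$. Thus invariable generation forces rigidity of representations. We also determine which Chevalley groups over $\R$, $\Q_p$, $\Q(t)$ and similar fields are invariably generated. This shows that the exception cannot be removed.
\end{abstract}

\maketitle

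\section{Introduction}

T. Gelander \cite{Ge}, extending a theorem of J. Wiegold \cite{W} on free groups, proved that non-elementary convergence groups are not invariably generated. Among linear groups this deals with discrete groups in rank one. Kantor, Lubotzky and Shalev \cite{KLS} asked what happens for linear groups in general, and in particular whether the invariably generated ones are all virtually solvable. We prove the analogue of Gelander's theorem for Zariski dense subgroups of simple algebraic groups of any rank, with no assumption of discreteness, finite generation or countability. We need only one transcendental trace, and the absence of a certain pair of elements which can occur only when there are two root lengths.

\subsection{Invariable generation}
A group $\Gamma$ is {\it invariably generated}, or IG, if $\Gamma$ is the only subgroup that meets all of its conjugacy classes. This is the conclusion of Jordan's theorem on finite groups: in any transitive action on two or more points, some element has no fixed point. Virtually solvable groups are IG \cite{W}, and so are quotients of IG groups. A set $I\subset\Gamma$ is {\it independent} if the natural map $*_{\gamma\in I}\la\gamma\ra\to\Gamma$ is injective.

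The following earlier results are the closest to ours.
\begin{itemize}
\item Acylindrically hyperbolic groups are not IG \cite{BF}.
\item An algebraic group over an algebraically closed field is IG only if it is virtually solvable, and $\SL_n(\R)$ is not IG for $n\ge3$ \cite{KLS}. In these cases a proper algebraic subgroup meets every class.
\item Gelander and Meiri \cite{GM} adapted the method of \cite{Ge} to lattices in which every non-trivial element is regular.
\item Goffer and Noskov \cite{GN} proved that $\mathrm{PSL}_n(K)$ is not IG for certain countable fields of infinite transcendence degree. They left open the case of the abstract group $\SL_2(\R)$.
\item P. M. Neumann conjectured \cite[Problem 6.38]{Ko} that, with one exception in characteristic $2$, no proper irreducible subgroup of $\GL_n(K)$ meets every class. Zyubin \cite{Z} obtained counterexamples from amalgamated products.
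\end{itemize}

\subsection{Traces and small elements}
Let $k$ be an algebraically closed field of characteristic zero. Let $G$ be a connected simple algebraic group of adjoint type over $k$, identified with $G(k)$. By the {\it trace} of $g\in G$ we mean $\chi(g)=\tr\Ad(g)$. {\it Dense} always means Zariski dense.

Suppose that $G$ has two root lengths, so that its type is $B$, $C$, $F$ or $G$. Put $m=3$ in type $G_2$ and $m=2$ otherwise. Following the theory of identities with constants \cite{To,Go}, we call an element $g\neq1$
\begin{itemize}
\item {\it small semisimple} if it lies in a maximal torus and in the kernels of all the long roots;
\item {\it small unipotent} if it is a long root element, or if $G=\SO_{2n+1}$ and $(g-1)^2=0$.
\end{itemize}
A small semisimple element has order $m$, because $m$ times a short root is a difference of long roots. A subgroup of $G$ is {\it exceptional} if $G$ has two root lengths and the subgroup contains small elements of both kinds. So there are no exceptional groups in types $A,D,E$. In the other types, a group without torsion or without non-trivial unipotent elements is not exceptional.

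\medskip
Here is our main result.

\begin{theorem}\label{thm:main}
Let $\Gamma\le G$ be a dense non-exceptional subgroup containing an element whose trace is transcendental over $\Q$. Then one can choose one element from each non-trivial conjugacy class of $\Gamma$ so that the chosen elements are independent and generate a proper dense subgroup of $\Gamma$. In particular, $\Gamma$ is not IG.
\end{theorem}

An exceptional group never has an independent set of representatives (Remark \ref{rem:sharp}).

The theorem applies to the images of $\SL_n(R)$ and $\GL_n(R)$ in $\PGL_n$, where $n\ge2$ and $R$ is any domain of characteristic zero containing a transcendental element. Hence $\SL_n(\Z[t])$ and the abstract groups $\SL_n(\Z_p)$, $\SL_n(\Q_p)$ and $\SL_2(\R)$ are not IG. It also follows that Neumann's conjecture fails for every $n\ge2$, over every field of characteristic zero that is not algebraic over $\Q$.

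It was suggested in \cite{KLS} that invariable generation may be related to the congruence subgroup property. A basic consequence of that property is rigidity, and invariable generation has a consequence of the same kind.

\begin{corollary}\label{cor:rigid}
A finitely generated IG group has only finitely many conjugacy classes of homomorphisms to $\PGL_n(\C)$ with dense image. The same holds for every adjoint complex group of type $D$ or $E$.
\end{corollary}

\begin{corollary}\label{cor:virtual}
Let $\Gamma$ be any finitely generated linear group in characteristic zero. Either some finite index subgroup of $\Gamma$ is not IG, or $\Gamma$ has a solvable normal subgroup with quotient linear over $\Q$.
\end{corollary}

For groups of rational points we can decide the exceptional case too.

\begin{theorem}\label{thm:fields}
Let $K$ be a field of characteristic zero that is not algebraic over $\Q$, and let $\bG$ be a simply connected absolutely almost simple $K$-group.
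\begin{enumerate}
\item $\bG(K)$ has a proper dense subgroup meeting every conjugacy class if and only if $\bG$ is none of the following: $\Sp_{2n}$ with $n\ge2$; split $F_4$; split $G_2$; $\Spin(q)$ with $q$ of odd dimension and Witt index at least $2$.
\item If $\bG$ is split and $K$ contains a non-square, then $\bG(K)$ is IG if and only if $\bG$ has two root lengths.
\end{enumerate}
\end{theorem}

For example, $\Sp_4(\R)$ is IG as an abstract group while $\SL_2(\R)$ is not. We do not settle the whole question of \cite{KLS}. Theorem \ref{thm:main} says nothing about groups with algebraic traces, such as $\SL_n(\Z)$, or about positive characteristic.

As in \cite{W,Ge,GM}, we find a wandering set for each element and then conjugate it into position for ping-pong. As in \cite{T72}, the dynamics come from an absolute value on the field. The difficulty is that $\Gamma$ need not be discrete, its elements need not be proximal, and we are not allowed to replace them by powers. Over a local field, the powers of a bounded element return arbitrarily close to the identity. We therefore give up local compactness and use an absolute value of residue characteristic zero. The Skolem--Mahler--Lech theorem, applied in the residue field, then takes the place of discreteness.

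\section{Definitions and useful properties of dense subgroups}\label{sec:prelim}

Throughout this section and the next, $\Gamma$ is as in Theorem \ref{thm:main}.

Fix a maximal torus $T$ and a Borel subgroup containing it. For a root $\alpha$, let $U_\alpha$ be the root subgroup and put $S_\alpha=\la U_\alpha,U_{-\alpha}\ra$. If $\Gamma$ contains a small semisimple element, let $\theta$ be the highest short root. Otherwise let $\theta$ be the highest root. Let $V$ be the irreducible $G$-module of highest weight $\theta$. It is self-dual, so it has a non-degenerate invariant bilinear form $\la\cdot,\cdot\ra$. The highest weight vectors for all Borel subgroups form a single $G$-orbit $\cC\subset V$.

Let $\alpha$ be a root of the same length as $\theta$, and choose weight vectors $v_{\pm\alpha}\in\cC$ with $\la v_\alpha,v_{-\alpha}\ra=1$. They lie in a three-dimensional irreducible $S_\alpha$-module on which the form is non-degenerate. Hence the form is symmetric. Also, $S_\alpha$ acts on this module as $\SO_3$, so all its non-zero isotropic vectors belong to $\cC$. In particular $\cC$ contains a vector $w_\alpha=v_\alpha+z+v_{-\alpha}$, where $z$ has weight zero and $\la z,z\ra=-2$. For $s\in T$ and $1\ne u\in U_\alpha$ we have
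\begin{equation}\label{eq:sl2}
 \la w_\alpha,sw_\alpha\ra=\alpha(s)+\alpha(s)^{-1}-2,\qquad \la v_{-\alpha},uv_{-\alpha}\ra\neq0.
\end{equation}

The first lemma is in the spirit of \cite{To,Go}. It is the only place where we use that $\Gamma$ is not exceptional.

\begin{lem}\label{lem:nonzero}
For every $1\neq g\in\Gamma$ there is $w\in\cC$ with $\la w,gw\ra\neq0$.
\end{lem}

\begin{proof}
We use two facts about unipotent classes; see \cite[\S\S4.3, 6.2]{CM} and \cite[\S13.4]{Ca}. In a connected reductive group, the closure of a non-trivial unipotent class contains $1$ and the long root elements of some simple factor. In types $C_n,F_4,G_2$, it also contains the short root elements, unless it is the class of long root elements.

Let $Z$ be the set of $g\in G$ with $\la w,gw\ra=0$ for all $w\in\cC$. It is closed and invariant under conjugation. Let $1\ne g\in Z$ have Jordan decomposition $su$; we may assume $s\in T$. As $u$ lies in the reductive group $Z_G(s)^\circ$, we have $s\in Z$. By \eqref{eq:sl2}, $\alpha(s)=1$ for all roots $\alpha$ of the same length as $\theta$.

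Suppose that $\theta$ is the highest root. Then all long roots of $G$ are roots of $Z_G(s)^\circ$. No root is orthogonal to all of them, so each simple factor of $Z_G(s)^\circ$ has a root that is long in $G$. If $u\ne1$, it follows that $su'\in Z$ for some $1\neq u'\in U_\alpha$ with $\alpha$ long, contrary to \eqref{eq:sl2}. Thus $g=s\ne1$. So $G$ has two root lengths and $g$ is small semisimple. By the choice of $\theta$, no such element lies in $\Gamma$.

Suppose that $\theta$ is short. The short roots generate the root lattice, so $s=1$. By \eqref{eq:sl2}, $Z$ contains no short root element. Hence in types $C_n,F_4,G_2$ the element $g$ is a long root element. In type $B_n$, the module $V$ is the standard one and $\cC$ consists of all non-zero isotropic vectors. Then $g+g^{-1}$ is a scalar, necessarily $2$, so $(g-1)^2=0$. In every case $g$ is small unipotent, and no such element lies in $\Gamma$ since $\Gamma$ is not exceptional.
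\end{proof}

Choose $\gamma_*\in\Gamma$ with $t=\chi(\gamma_*)$ transcendental. Extend the absolute value $|f|=2^{\deg f}$ from $\Q(t)$ to $k$. The extension is non-archimedean and trivial on $\Q$, so its residue field has characteristic zero.

Give $V$ the maximum norm in an orthonormal basis, and give $\End(V)$ the operator norm. Then $|\la z,z'\ra|\le\|z\|\|z'\|$. For $g\in G$, the matrix of $g^{-1}$ is the transpose of that of $g$, so the two have the same norm and the same eigenvalues. We use the same conventions on exterior powers of $V$.

Let $\rho(g)\ge1$ be the largest absolute value of an eigenvalue of $g$ on $V$. Let $r(g)$ be the number of eigenvalues of this absolute value, counted with multiplicity. Since binomial coefficients have absolute value at most $1$, the Jordan form gives $\|g^n\|=O(\rho(g)^n)$ as $n\to\infty$.

Put $r=\min_{\gamma\in\Gamma}r(\gamma)$ and fix $a\in\Gamma$ with $r(a)=r$. Since $|\chi(\gamma_*)|>1$ and the weights of $V$ span the roots over $\Q$, we have $\rho(\gamma_*)>1$. Therefore $r<\dim V$ and $\rho(a)>1$.

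Write $\hat g$ for the action of $g$ on $\wedge^rV$. The operators $\hat a$ and $\hat a^{-1}$ have a simple eigenvalue $\mu$, with $|\mu|=\rho(a)^r$, which exceeds all their other eigenvalues in absolute value. Let $e^+$ and $e^-$ be corresponding eigenvectors of norm $1$. They are isotropic because $\mu^2\neq1$. Moreover $\la e^+,e^-\ra\neq0$, and
\begin{equation}\label{eq:limit}
 \mu^{-N}\hat a^{\pm N}\longrightarrow\frac{\la\,\cdot\,,e^\mp\ra}{\la e^+,e^-\ra}\,e^\pm\qquad(N\to\infty).
\end{equation}
We shall also use that the Zariski closure of $\{a^N:N\ge N_0\}$ contains $1$, since a closed subsemigroup of $G$ is a subgroup.

The next lemma transfers lower bounds from $V$ to $\wedge^rV$. It rests on the minimal rank argument familiar from the study of proximal elements \cite{AMS}.

\begin{lem}\label{lem:transfer}
\begin{enumerate}
\item Let $g\in G$ have semisimple part $s$. One can choose $T\ni s$ and the Borel subgroup so that $gv_\theta=\theta(s)v_\theta$ and $|\theta(s)|=\rho(g)$.
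\item There are $v\in\cC$ and $c>0$ such that
\[
 |\la e^+,\hat\gamma e^+\ra|\ge c\,|\la v,\gamma v\ra|^r\quad\text{for all }\gamma\in\Gamma.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a Borel subgroup $B'$ of $Z_G(s)^\circ$ containing the unipotent part of $g$, and a maximal torus $T\subset B'$. Then $s\in T$. Let $\ell$ be a real linear form which is positive on the roots of $B'$ and vanishes on no root. For small $\epsilon>0$, call $\alpha$ positive if $\log|\alpha(s)|+\epsilon\ell(\alpha)>0$. The resulting Borel subgroup contains $g$, and $|\alpha(s)|\ge1$ for all positive $\alpha$. This gives (1).

(2) We first show that there is $c_0>0$ with
\begin{equation}\label{eq:rank}
 \|\hat\delta\|\ge c_0\|\delta\|^r\quad\text{for all }\delta\in\Gamma.
\end{equation}
By Burnside's theorem some finite set $S\subset\Gamma$ spans $\End(V)$. The entries of $\delta$ are then fixed linear combinations of the numbers $\tr(x\delta)$, $x\in S$. So for some $x\in S$ we have $\rho(x\delta)\ge|\tr(x\delta)|\ge c_1\|\delta\|$, with $c_1>0$ independent of $\delta$. As $r(x\delta)\ge r$, we get $\|\hat x\|\|\hat\delta\|\ge\rho(x\delta)^r$, which proves \eqref{eq:rank}.

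By (1), $a$ has an eigenvector $v\in\cC$ of norm $1$ whose eigenvalue has absolute value $\rho(a)$. For $\delta=a^{-N}\gamma a^N$ we have
\[
 \|\delta\|\ge|\la v,\delta v\ra|=\rho(a)^{2N}|\la v,\gamma v\ra|.
\]
Hence $\|\mu^{-2N}\hat\delta\|\ge c_0|\la v,\gamma v\ra|^r$. By \eqref{eq:limit}, the left side tends to $|\la e^+,\hat\gamma e^+\ra|/|\la e^+,e^-\ra|^2$.
\end{proof}

Recall the Skolem--Mahler--Lech theorem \cite{Le}. In a field of characteristic zero, let $\mu_1,\dots,\mu_q$ be non-zero elements such that no ratio $\mu_i/\mu_j$, $i\ne j$, is a root of unity. If the polynomials $Q_j$ are not all zero, then $\sum_jQ_j(n)\mu_j^n$ vanishes for only finitely many integers $n\ge0$. We need a metric form of it.

\begin{lem}\label{lem:SML}
Let $\lambda_1,\dots,\lambda_p\in k$ have absolute value $1$. There is $d\ge1$ with the following property. If $\psi(n)=\sum_iP_i(n)\lambda_i^n$, with polynomials $P_i$, is non-zero for $n=1,\dots,d$, then $\liminf_{n\to\infty}|\psi(n)|>0$.
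\end{lem}

\begin{proof}
Choose $d$ so that the residue of each $(\lambda_i/\lambda_j)^d$ is either $1$ or not a root of unity. Treating each class modulo $d$ separately, we may assume that $d=1$ and $\psi(0)\neq0$.

Write $\lambda_i=\mu_{j(i)}(1+\epsilon_i)$, where $|\epsilon_i|<1$ and the $\mu_j$ have distinct residues. The terms of $(1+\epsilon_i)^n=\sum_l\binom nl\epsilon_i^l$ tend to $0$ as $l\to\infty$, uniformly in $n\geq 0$. The values $P_i(n)$ are bounded. Truncating these sums, we obtain polynomials $Q_j$ with
\[
 \Big|\psi(n)-\sum_jQ_j(n)\mu_j^n\Big|<|\psi(0)|\quad\text{for all }n\ge0.
\]
Let $c$ be a coefficient of largest absolute value among those of all the $Q_j$. Taking $n=0$ shows that $|c|\ge|\psi(0)|$. The Skolem--Mahler--Lech theorem applies to the residue of $c^{-1}\sum_jQ_j(n)\mu_j^n$. So this residue is non-zero for all large $n$, and for these $n$ we have $|\psi(n)|=|c|$.
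\end{proof}

\begin{defn}
Let $e\in\{e^+,e^-\}$ and $g\in G$. We say that $e$ is {\it $g$-wandering}, with constant $0<c\le1$, if
\[
 |\la e,\hat g^ne\ra|\ge c\,\|\hat g^n\|\quad\text{for all }n\in\Z\text{ with }g^n\neq1.
\]
\end{defn}

Both sides are unchanged when $n$ is replaced by $-n$. To explain the name, consider the following subsets of $\mathbb P(\wedge^rV)$:
\[
 \Omega(e,c)=\{[e+z]:\|z\|<c\},\qquad \Sigma(e,c)=\{[z]:|\la e,z\ra|\ge c\|z\|\}.
\]
They are disjoint because $e$ is isotropic. If $e$ is $g$-wandering with constant $c$, the ultrametric inequality gives
\begin{equation}\label{eq:wander}
 g^n\,\Omega(e,c)\subset\Sigma(e,c)\quad\text{whenever }g^n\neq1.
\end{equation}
So $\Omega(e,c)$ is a wandering set in the sense of \cite{Ge}.

\begin{prop}[Main Proposition]\label{prop:main}
Let $1\neq g\in\Gamma$ and $e\in\{e^+,e^-\}$. The set of $x\in\Gamma$ for which $e$ is $x^{-1}gx$-wandering is dense in $G$.
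\end{prop}

\begin{proof}
Since $a$ may be replaced by $a^{-1}$, we assume that $e=e^+$. Let $v$ be as in Lemma \ref{lem:transfer}(2). Suppose $g^n\neq1$. By Lemma \ref{lem:nonzero}, the function $x\mapsto\la xv,g^nxv\ra$ is non-zero on $G$, hence on $\Gamma$. By Lemma \ref{lem:transfer}(2), the regular function
\[
 F_n(x)=\la\hat xe,\hat g^n\hat xe\ra
\]
is non-zero as well. If $g$ has finite order, any $x$ at which these finitely many functions are non-zero will do. Assume from now on that $g$ has infinite order.

{\it Step 1: large powers.} Let $\lambda$ be an eigenvalue of $g$ with $|\lambda|=\rho(g)$. Let $\pi$ be the projection of $V$, commuting with $g$, onto the sum of the generalized eigenspaces for the eigenvalues of this absolute value. Put
\[
 \psi_x(n)=\lambda^{-n}\la xv,g^n\pi xv\ra.
\]
This has the form considered in Lemma \ref{lem:SML}, with the $\lambda_i$, and hence $d$, independent of $x$.

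For each $n\ge1$ the function $x\mapsto\psi_x(n)$ is non-zero on $G$. Indeed, if $\rho(g)=1$ then $\pi$ is the identity and Lemma \ref{lem:nonzero} applies. If $\rho(g)>1$, choose $T$ and the Borel subgroup as in Lemma \ref{lem:transfer}(1). Then $\pi w_\theta=v_\theta$, so $\la w_\theta,g^n\pi w_\theta\ra=\theta(s)^n\ne0$, and $w_\theta\in\cC=Gv$.

Choose $x\in\Gamma$ with $\psi_x(1),\dots,\psi_x(d)$ all non-zero. We have
\[
 \la xv,g^nxv\ra=\lambda^n(\psi_x(n)+o(1)).
\]
By Lemma \ref{lem:SML}, for large $n$ its absolute value is at least a positive constant times $\rho(g)^n$. Replace $g$ by $x^{-1}gx$; this only translates the set in the statement. Lemma \ref{lem:transfer}(2) and the bound $\|\hat g^n\|=O(\rho(g)^{rn})$ now give $n_0$ and $0<c\le1$ with
\[
 |\la e,\hat g^ne\ra|\ge c\,\|\hat g^n\|\quad\text{for all }n\ge n_0.
\]

{\it Step 2: the remaining powers.} Let $D=\{x\in\Gamma:[\hat xe]\in\Omega(e,c)\}$. If $y\in\Gamma$ and $\la\hat ye,e^-\ra\neq0$, then $a^Ny\in D$ for all large $N$ by \eqref{eq:limit}, so $y$ lies in the Zariski closure of $D$. The condition on $y$ is open and holds for $y=1$. Hence $D$ is dense, and so is
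\[
 D'=\{x\in D:F_n(x)\neq0\text{ for }1\le n<n_0\}.
\]
Let $x\in D'$ and write $\hat xe=\xi(e+z)$ with $\xi\in k^*$ and $\|z\|<c$. For $n\ge n_0$ the ultrametric inequality gives
\[
 |F_n(x)|=|\xi|^2|\la e,\hat g^ne\ra|\ge c|\xi|^2\|\hat g^n\|\ge c|\xi|^2\|\hat x\|^{-2}\,\|\hat x^{-1}\hat g^n\hat x\|.
\]
The finitely many other values $F_n(x)$, $n\ge1$, are non-zero. So $e$ is $x^{-1}gx$-wandering.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

We prove a version in which conjugacy classes may be repeated.

\begin{thm}\label{thm:family}
Let $\kappa\le|\Gamma|$ be an infinite cardinal, and let $C_i$, $i<\kappa$, be non-trivial conjugacy classes of $\Gamma$. There are $\gamma_i\in C_i$ such that the map $*_i\la\gamma_i\ra\to\Gamma$ is injective and $\gamma_0,\dots,\gamma_{\dim G}$ generate a dense subgroup.
\end{thm}

This implies Theorem \ref{thm:main}. Indeed, $\Gamma$ has infinitely many classes, since the numbers $\rho(a^n)$, $n\ge 1$, are distinct. List each non-trivial class once, and then insert a second copy of $C_0$ at a position after $\dim G$. The representative of that copy lies outside the group generated by the others.

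By Proposition \ref{prop:main}, there is $b\in\Gamma$ of infinite order such that $e^-$ is $b$-wandering, with constant $c$ say. Put $\Omega=\Omega(e^-,c)$ and $\Sigma=\Sigma(e^-,c)$.

\begin{lem}\label{lem:place}
Let $C$ be a non-trivial conjugacy class of $\Gamma$ and let $E<G$ be a proper closed subgroup. There is $h\in C\setminus E$ such that $h^n\Sigma\subset\Omega$ whenever $h^n\neq1$.
\end{lem}

\begin{proof}
Since $G$ is simple, $E$ contains no non-trivial conjugacy class of $G$. So Proposition \ref{prop:main} provides $g\in C\setminus E$ such that $e^+$ is $g$-wandering, with constant $c'$ say. By \eqref{eq:limit}, for all large $N$,
\[
 a^N\Sigma\subset\Omega(e^+,c'),\qquad a^{-N}\Sigma(e^+,c')\subset\Omega.
\]
By \eqref{eq:wander}, $h=a^{-N}ga^N$ then satisfies the required inclusions. These elements cannot all lie in $E$, because their Zariski closure contains $g$.
\end{proof}

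For uncountable groups we use generic conjugators, as in \cite{GN}. This requires two more lemmas. The first is a standard leading term argument, compare \cite{To}.

\begin{lem}\label{lem:word}
Let $l\ge1$ and $g_1,h_1,\dots,g_l,h_l\in\Gamma\setminus\{1\}$. Then the word $W(x)=\prod_jh_jx^{-1}g_jx$ is not identically $1$ on $G$.
\end{lem}

\begin{proof}
The weights of $V$ pair with $\theta^\vee$ in $[-2,2]$, and only $\pm\theta$ attain the extreme values. Thus $\theta^\vee(\tau)^{\pm1}$ is a Laurent polynomial in $\tau$ with leading term $\tau^2\la\cdot,v_{\mp\theta}\ra v_{\pm\theta}$. For $x=y\theta^\vee(\tau)z^{-1}$, the coefficient of $\tau^{4l}$ in the trace of $W(x)$ on $V$ is
\[
 \prod_j\la yv_\theta,g_jyv_\theta\ra\,\la zv_{-\theta},h_jzv_{-\theta}\ra.
\]
By Lemma \ref{lem:nonzero} this is non-zero for suitable $y,z\in G$.
\end{proof}

\begin{lem}\label{lem:large}
If $\nu<|\Gamma|$ is an infinite cardinal, then $\Gamma$ is not covered by $\nu$ proper closed subsets of $G$.
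\end{lem}

\begin{proof}
Call an irreducible closed set $Y\subset G$ {\it large} if $Y\cap\Gamma$ is not covered by $\nu$ proper closed subsets of $Y$. By induction on dimension, the intersection of $\Gamma$ with any closed set is covered by at most $\nu$ large sets. So some large set has positive dimension.

If $Y$ and $Y'$ are large, so is $\overline{YY'}$. Indeed, given $\nu$ proper closed subsets $Z_i$ of it, first choose $y\in Y\cap\Gamma$ with $yY'\not\subset Z_i$ for all $i$. Then choose $y'\in Y'\cap\Gamma$ with $yy'\notin Z_i$ for all $i$.

Take a large set $Y$ of maximal dimension. Translating it by an element of $\Gamma$, we may assume $1\in Y$. For $\gamma\in\Gamma$, the large set $\overline{Y\gamma Y\gamma^{-1}}$ contains $Y$ and $\gamma Y\gamma^{-1}$, so it equals both. Hence $Y$ is a closed subgroup normalized by $\Gamma$, and $Y=G$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:family}]
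We choose the $\gamma_i$ in order. We shall see that each of them can be taken outside any given proper closed subgroup $E_i$.

Suppose that $\Gamma$ is countable. Following Wiegold \cite{W}, put $\gamma_i=b^ih_ib^{-i}$, where $h_i\in C_i\setminus b^{-i}E_ib^i$ is given by Lemma \ref{lem:place}. Let $\Omega_i=b^i\Omega$. For $j\ne i$ we have $b^{j-i}\Omega\subset\Sigma$ by \eqref{eq:wander}. So the $\Omega_i$ are pairwise disjoint, and if $\gamma_i^n\neq1$ then
\[
 \gamma_i^n\Omega_j=b^ih_i^nb^{j-i}\Omega\subset b^ih_i^n\Sigma\subset\Omega_i.
\]
Consider a non-empty reduced word beginning with a power of $\gamma_i$, and an index $j$ not occurring in it. The word maps $\Omega_j$ into $\Omega_i$, so it is non-trivial.

Suppose that $\Gamma$ is uncountable. The group $H=\la\gamma_j:j<i\ra$ has smaller cardinality than $\Gamma$. Fix $g\in C_i$. By Lemmas \ref{lem:word} and \ref{lem:large} there is $x\in\Gamma$ such that $x^{-1}gx\notin E_i$, and $W(x)\neq1$ for all the words $W$ with $h_j\in H\setminus\{1\}$ and $g_j\in\la g\ra\setminus\{1\}$. Put $\gamma_i=x^{-1}gx$. Then $\la H,\gamma_i\ra=H*\la\gamma_i\ra$.

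To obtain density, for $2\le i\le\dim G$ let $F_i$ be the identity component of the closure of the infinite group $\la\gamma_j:j<i\ra$. If $F_i\neq G$, take $E_i$ to be its normalizer. Adjoining $\gamma_i$ then increases the dimension of the closure.
\end{proof}

We shall use Goursat's lemma in the following form. If a proper closed subgroup of a product of two adjoint simple groups maps onto both factors, it is the graph of an isomorphism. In particular, the two coordinates of each of its elements have the same trace.

\begin{proof}[The proof of Corollary \ref{cor:rigid}]
Let $\Lambda$ be finitely generated and IG, and let $G$ be an adjoint complex group of type $A$, $D$ or $E$. The variety $\mathrm{Hom}(\Lambda,G)$ has finitely many irreducible components, each defined over $\overline\Q$. Let $Y$ be a component containing a homomorphism with dense image, and let $\eta\in Y$ be generic over $\overline\Q$. Then $\eta(\Lambda)$ is infinite and acts irreducibly on the Lie algebra of $G$, so it is dense. It is also IG. By Theorem \ref{thm:main} its traces are algebraic.

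Since $\eta$ is generic, each function $\varphi\mapsto\chi(\varphi(\gamma))$ is therefore constant on $Y$. If $\varphi,\varphi'\in Y$ have dense images, the image of $(\varphi,\varphi')$ is not dense in $G\times G$. By Goursat's lemma, $\varphi$ and $\varphi'$ differ by an algebraic automorphism of $G$. The inner automorphisms have finite index among these.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor:virtual}]
After dividing by a solvable normal subgroup, we may assume that the identity component of the Zariski closure is a product of adjoint simple groups $G_j$. By Selberg's lemma, some finite index subgroup $\Delta$ lies in $\prod G_j$ and has torsion-free dense projections $\Delta_j$. If $\Delta$ is not IG, neither is its preimage in the original group.

Otherwise each $\Delta_j$ has algebraic traces, by Theorem \ref{thm:main}. By Burnside's theorem and the non-degeneracy of the trace form, the $\overline\Q$-span of $\Ad(\Delta_j)$ is finite-dimensional. The finitely generated group $\Delta_j$ acts faithfully on it, so it is linear over a number field, and hence over $\Q$. The same is then true of $\Delta$ and of its finite extensions.
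\end{proof}

\section{The proof of Theorem \ref{thm:fields}}

We first examine small semisimple elements. Suppose that $G$ has two root lengths. From now on $\theta$ is the highest root, $e_\alpha$ denotes a root vector in the Lie algebra $\fg$, and $X=e_\theta$. The coroot $\theta^\vee$ defines a grading $\fg=\bigoplus_{i=-2}^2\fg_i$ with $\fg_2=kX$. The stabilizer of $kX$ is a maximal parabolic subgroup $P=LN$, where $L$ and $N$ have Lie algebras $\fg_0$ and $\fn=\fg_1+\fg_2$. Put $\fp=\fg_0+\fn$. The $L$-module $\fg_1$ is irreducible, and the bracket $\fg_1\times\fg_1\to kX$ is non-degenerate.

The following lemma is a form of the identities with constants of \cite{To,Go,NS}. Stepanov \cite{St} used those identities to produce root elements inside subgroups, and we shall do the same.

\begin{lem}\label{lem:identity}
Let $\sigma$ be small semisimple and put $Y(g)=\Ad(g\sigma g^{-1})X$. There is a short root $\beta$ of degree $1$ with the following property. Let $\alpha$ be the long root $\theta-m\beta$ and let $\cO=\Ad(P)e_\alpha$. As $g$ ranges over a certain dense open subset of $G$, the lines $kY(g)$ are exactly the lines spanned by elements of $\cO$.
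\end{lem}

\begin{proof}
After conjugating $\sigma$, we may assume that $\sigma\in T$ and that $\beta(\sigma)\neq1$ for a short root $\beta$ of degree $1$. Let $C$ be the centralizer of $\sigma$ and let $u=\exp e_{-\beta}$. The element $u^{-1}\sigma u\sigma^{-1}$ of $U_{-\beta}$ is non-trivial, so it lies in $U_\beta s_\beta TU_\beta$, where $s_\beta$ is the reflection. Also $U_\beta\subset P$ and $s_\beta\theta=\alpha$. Hence the lines $kY(g)$ with $g\in Pu^{-1}C$ are exactly those spanned by elements of $\cO$.

It remains to show that $CuP$ is open, that is, $\mathrm{Lie}(C)+\Ad(u)\fp=\fg$. Let $\fm$ be the sum of the root spaces on which $\sigma$ acts non-trivially. Taking orthogonal complements, we must show that $\fm\cap\Ad(u)\fn=0$.

This can be checked on each $\beta$-string, where we count the Lie algebra of $S_\beta$ as a string. A string is an irreducible $S_\beta$-module. Identify it with the polynomials in $z$ of bounded degree, so that the weight vectors are the monomials and $u$ acts by $z\mapsto z+1$. Suppose that $j$ of its weights have degree at most $0$ in the grading. Then its intersection with $\Ad(u)\fn$ consists of multiples of $(z+1)^j$. A non-zero multiple of $(z+1)^j$ has more than $j$ non-zero coefficients. So it suffices to show that at most $j$ weights of the string occur in $\fm$.

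The roots of $\fm$ are short, so their degree is at most $1$. If the string contains a root $\gamma$ of $\fm$ of degree $1$, we must therefore find in it a weight of degree at most $0$ outside $\fm$. For $\gamma=\beta$ take $0$, and for $\gamma=\theta-\beta$ take $\alpha$. In type $G_2$ there are no other cases. In the remaining cases $m=2$, and $\beta,\gamma$ both make an angle of $\pi/4$ with $\theta$ without being coplanar with it. So the angle between them is acute and $\gamma-\beta$ is a root of degree $0$. It is trivial on $\sigma$, since $\gamma(\sigma)=\beta(\sigma)=-1$.
\end{proof}

If $m=2$, then $\alpha$ is orthogonal to $\theta$. If $m=3$, then $\alpha$ and $\theta$ form a base of a subsystem of type $A_2$. Passing to the closure of $\cO$, we obtain for {\it every} $g\in G$:
\begin{itemize}
\item if $m=2$, then $Y(g)$ lies in $\fp$ and commutes with $X$;
\item if $m=3$, then $[X,Y(g)]$ lies in $\fn$ and commutes with $X$ and $Y(g)$.
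\end{itemize}

\begin{rem}\label{rem:sharp}
A small semisimple element $\sigma$ and a small unipotent element $u$ are never independent. If $u$ is a long root element, we have just seen that $u$ and $\sigma u\sigma^{-1}$ generate a nilpotent group. If $G=\SO_{2n+1}$, then $-\sigma$ is the reflection in some vector $x$. The reflection in $ux$ sends $x$ to $x-2ux=-u^2x$. So the elements $\sigma_j=u^j\sigma u^{-j}$ satisfy $\sigma_1\sigma_0\sigma_1=\sigma_2$.
\end{rem}

Now let $K$ be a field of characteristic zero with algebraic closure $k$. Let $\bG$ be one of the groups listed in Theorem \ref{thm:fields}(1), and let $G$ be its adjoint group over $k$. There is a long root homomorphism $\phi:\SL_2\to\bG$ defined over $K$. So we may take $X$, the grading and the corresponding subgroups $P,N$ of $\bG$ to be defined over $K$.

The group $\bG(K)$ also contains an element with small semisimple image in $G$. In $\Sp_{2n}$ take a non-central involution. In $F_4$ and $G_2$ take the image of an element of order $m$ of $\SL_2(\Q)$ under a short root homomorphism. In $\Spin(q)$ take a lift of minus the reflection in a vector $x$. Since an isotropic form represents every scalar, $x$ can be chosen to make the spinor norm trivial.

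In the next two statements, $H$ is a dense subgroup of $\bG(K)$ meeting every conjugacy class.

\begin{lem}\label{lem:ring}
If $f\in K[\bG]$ is not constant, then the unital ring $R$ generated by $f(H)$ is $K$.
\end{lem}

\begin{proof}
For $x\in\SL_2(K)$, the number $\chi(\phi(x))$ is a monic quadratic polynomial in $\tr x$. Taking differences, we see that $\chi(H)$ generates the additive group of $K$.

Let $A$ be the set of $F\in K[\bG]$ such that $F(H)$ lies in a finitely generated $R$-submodule of $K$. This is a $K$-algebra containing $f$. It is stable under left and right translation by $H$, so $A\otimes_Kk$ is stable under both translations by $\bG(k)$. Hence $A\otimes_Kk$ contains the matrix coefficients of some non-trivial irreducible module $U$, and those of all its tensor powers. Now $\fg\subset U\otimes U^*$, and $U^*$ is an exterior power of $U$. Therefore $\chi\in A$. It follows that $K$ is a finitely generated $R$-module. So $R$ is a field and $K/R$ is finite.

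Let $\iota:K\to k$ be an embedding over $R$. The pairs $(h,\iota h)$, $h\in H$, satisfy the equation $f(x)={}^\iota f(y)$. So they are not dense in $\bG\times{}^\iota\bG$. By Goursat's lemma, $\chi(h)=\iota(\chi(h))$ for all $h\in H$. Thus $\iota$ is the inclusion, and $R=K$.
\end{proof}

\begin{prop}\label{prop:positive}
$H=\bG(K)$.
\end{prop}

\begin{proof}
After conjugating $H$, we may assume that it contains
\[
 g_0=\phi(-1)\exp(X/2),
\]
and hence $g_0^2=\exp X$. Choose $\sigma\in H$ with small semisimple image, and use the notation of Lemma \ref{lem:identity}. Then $\exp Y(h)\in H$ for all $h\in H$. Let $H'$ be the set of $h\in H$ with $Y(h)\in\cO$. The non-zero multiples of the $Y(h)$, $h\in H'$, are dense in $\cO$.

Let $M$ be the image of $H\cap N$ in $N(K)/\exp(KX)=\fg_1(K)$. We claim that $M=\fg_1(K)$. Subscripts will denote components in the grading.

{\it Case $m=2$.} There is a non-zero multiple $B$ of the Killing form such that
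\[
 (\ad E)^2Z=-2B(E,Z)E
\]
for all $Z\in\fg$ and all conjugates $E$ of long root vectors. Fix $h\in H'$ and put $Y=Y(h)$. Then $Y_0\in\Ad(L)e_\alpha$ and $Y_1\in[Y_0,\fg_1]$. Let $h'\in H$ and $Y'=Y(h')$. Let $y$ and $y'$ be the restrictions of $\ad Y_0$ and $\ad Y'_0$ to $\fg_1$. The displayed identity holds for $Y_0$ and, by continuity, for $Y_0'$. It gives
\[
 y^2=y'^2=0,\qquad yy'y=B(Y_0,Y_0')\,y=B(Y,Y')\,y.
\]
Since $Y_1$ lies in the image of $y$, we get $[Y_0,Y_1]=0$ and $yy'Y_1=B(Y,Y')Y_1$.

We have $\Ad(g_0)Y=Y_0-Y_1+Y_2$. Hence $\exp(Y)\,g_0\exp(-Y)g_0^{-1}$ lies in $H\cap N$ and has image $2Y_1$. Conjugation by $\exp Y$ and $\exp Y'$ acts on $M$ as $1+y$ and $1+y'$, so $M$ is stable under $yy'$. Thus the additive group $\{c\in K:cY_1\in M\}$ contains $2$ and is stable under multiplication by $f(H)$, where $f(g)=B(Y,Y(g))$.

The function $f$ vanishes at $h$. It is not identically zero, since $\Ad(L)e_\alpha$ contains $e_{-\alpha}$. Lemma \ref{lem:ring} now gives $KY_1\subset M$.

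As $h$ ranges over $H'$, the vectors $Y_1$ have the same $k$-span as the degree one components of $\cO$. This span is $L$-invariant and contains $[e_\beta,e_\alpha]\ne0$, so it is $\fg_1$. This proves the claim.

{\it Case $m=3$.} Put $Z(g)=[X,Y(g)]\in\fn$. For $h\in H'$, the vector $Z(h)_1$ lies in $\Ad(L)e_{\theta+\alpha}$. As above, these vectors span $\fg_1$. Fix $h\in H'$ and define $f$ by $[Z(h),Z(g)]=f(g)X$. Then $f(h)=0$, and $f$ is not identically zero because the bracket on $\fg_1$ is non-degenerate.

Let $J=\{c\in K:\exp cX\in H\}$, an additive group containing $1$. For $c\in J$ and $h'\in H$, the commutator of $\exp cX$ with $\exp Y(h')$ shows that $\exp cZ(h')\in H$. The commutator of $\exp cZ(h)$ with $\exp Z(h')$ then shows that $cf(h')\in J$. By Lemma \ref{lem:ring}, $J=K$. Hence $KZ(h')_1\subset M$ for all $h'\in H$, and the claim follows.

Taking commutators, we deduce from the claim that $N(K)\subset H$. By density there is $h\in H$ with $hPh^{-1}$ opposite to $P$. The groups $N(K)$ and $hN(K)h^{-1}$ generate the subgroup $\bG(K)^+$ generated by all unipotent elements \cite[Proposition 6.2]{BT73}. Finally, $\bG(K)^+=\bG(K)$ for simply connected split groups and for isotropic spinor groups; see \cite{Gi}.
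\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:fields}]
(1) Proposition \ref{prop:positive} deals with the listed groups. Let $\bG$ be any other group, and let $\Gamma$ be the image of $\bG(K)$ in the adjoint group $G$.

Since $\bG$ is unirational over $K$, the group $\Gamma$ is dense, and $\chi$ restricts on some $K$-rational curve to a non-constant function $\varphi\in K(x)$. If $\varphi$ takes only algebraic values at rational numbers, then $\varphi\in\overline\Q(x)$, and it takes transcendental values at the transcendental elements of $K$. In either case $\Gamma$ has a transcendental trace.

Suppose that $G$ has two root lengths and that $u\in\Gamma$ is small unipotent. In type $B_n$ we have $\bG=\Spin(q)$. The operator $u-1$ is skew-adjoint of square zero, so its image is a non-zero totally isotropic $K$-subspace of even dimension. Hence $q$ has Witt index at least $2$. In types $C_n,F_4,G_2$, the stabilizer of the line through $\log u$ is a $K$-parabolic subgroup of the same type as $P$. By the tables in \cite{T66}, this forces $\bG$ to be split. In both cases $\bG$ is on the list, a contradiction.

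So $\Gamma$ is not exceptional. The preimage in $\bG(K)$ of the subgroup given by Theorem \ref{thm:main} is proper and dense, and meets every class.

(2) By (1), it remains to treat split $\bG$ with two root lengths, and to show that a subgroup $H$ meeting every class is dense. Let $F$ be its Zariski closure, which is a $K$-subgroup.

Each of the root systems $B_n,C_n,F_4,G_2$ is spanned by a set of pairwise strongly orthogonal roots. Each corresponding $\SL_2$ contains the norm one torus of a quadratic extension of $K$. Together these tori generate a $K$-anisotropic maximal torus $S$. After conjugation, $H$ contains a regular element $s\in S(K)$. A proper $K$-parabolic subgroup containing $s$ would contain $S$, and would give $S$ a non-trivial $K$-character. So $F$ lies in no proper $K$-parabolic subgroup. By \cite{BT71}, a $K$-subgroup with non-trivial unipotent radical does lie in one. Hence $F^\circ$ is reductive.

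The $K$-points of a split maximal torus include an element generating a dense subgroup of that torus, so $F^\circ$ has maximal rank. Also $F^\circ$ contains a regular unipotent element $u$ of $\bG$. Take a Borel subgroup of $F^\circ$ containing $u$ and a maximal torus in it, and extend the former to a Borel subgroup of $\bG$. The vector $\log u$ has a non-zero component in every simple root space. So all the simple roots are roots of $F^\circ$, and $F^\circ=\bG$.
\end{proof}

\end{document}
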